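\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Xm}{\overline{X}_\mu}
\newcommand{\Up}{\Upsilon}
\newcommand{\n}{\nabla}
\newcommand{\even}{\mathrm{even}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Resonances for symmetric tensors via the double]{Resonances for Symmetric Tensors via Elliptic Estimates on the Double}
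\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadfield proved that the resolvent of the Lichnerowicz Laplacian on trace-free, divergence-free symmetric tensors continues meromorphically to the complex plane, in rank two on even asymptotically hyperbolic Einstein manifolds and in every rank on convex cocompact hyperbolic manifolds. We give a short proof which uses neither an ambient metric nor microlocal analysis. A projective change of connection and a Hardy inequality reduce the result to the standard elliptic estimate on a closed manifold.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the theorem of Hadfield \cite{Had} which defines resonances for symmetric tensors on asymptotically hyperbolic manifolds. For functions, the continuation of the resolvent is due to Mazzeo and Melrose \cite{MM} and Guillarmou \cite{Gui}. Vasy \cite{Va1} found a second proof, in which a conjugated Laplacian is extended across the boundary, becomes hyperbolic there, and is shown to be Fredholm by propagation estimates at radial points. Zworski \cite{Zw} streamlined this argument, and Warnick \cite{Wa} independently developed a related one based on energy estimates for wave equations. Differential forms \cite{Va2} and symmetric tensors \cite{Had} were treated by applying Vasy's method to a larger system, obtained from the d'Alembertian of a Lorentzian cone, and then decoupling that system.

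We first state the results. Let $X$ be the interior of a compact manifold $\overline X$ of dimension $n+1$ with boundary $Y$. A metric $g$ on $X$ is \emph{even asymptotically hyperbolic} if, in some collar $[0,\varepsilon)_\rho\times Y$,
\[
g=\rho^{-2}(d\rho^2+h),
\]
where $h$ is a smooth family of metrics on $Y$ whose Taylor series at $\rho=0$ is even. We extend $\rho$ to a smooth positive function on $X$ and put $\mu=\rho^2$. Let $\E^{(m)}=\Sym^mT^*X$, complexified, and let $\Delta$, $\Lambda$, $\delta$ be the Lichnerowicz Laplacian, the trace and the divergence. The space $C^\infty_\even(\overline X;\E^{(m)})$ consists of the tensors whose coefficients in the coframe $d\mu,dy^i$ are smooth in $(\mu,y)$ up to $\mu=0$. Those vanishing to infinite order at $Y$ form the space $\dot C^\infty\supset C_c^\infty$. Throughout,
\[
c_m=\tfrac{n^2}{4}-m(n+m-2),\qquad \sigma=\lambda+\tfrac n2 .
\]
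In particular $c_2=n(n-8)/4$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{Had}}]\label{thm:main}
Suppose that either
\begin{enumerate}
\item[(a)] $(X,g)$ is even asymptotically hyperbolic and Einstein, and $m=2$; or
\item[(b)] $(X,g)$ is a convex cocompact quotient of $\mathbb H^{n+1}$, and $m$ is arbitrary.
\end{enumerate}
For $\Re\lambda\gg1$, the operator $\Delta-c_m+\lambda^2$ has an inverse $\RR_\lambda$ on $L^2(X;\E^{(m)})\cap\ker\Lambda\cap\ker\delta$. This inverse continues meromorphically to $\C$, with poles of finite rank, as a family
\[
\RR_\lambda:\dot C^\infty(X;\E^{(m)})\cap\ker\Lambda\cap\ker\delta\longrightarrow
\rho^{\lambda+\frac n2-m}C^\infty_\even(\overline X;\E^{(m)})\cap\ker\Lambda\cap\ker\delta .
\]
\end{theorem}

Meromorphy refers to $\rho^{m-\sigma}\RR_\lambda$, as a family of continuous operators into $C^\infty_\even$.

The proof has two steps. The first is to change the Laplacian by terms which vanish on the tensors of interest. With $\Up=d\rho/\rho$, and $\mathrm L$ the adjoint of the trace, set
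\begin{equation}\label{eq:tilde}
\widetilde\Delta=\Delta-2\,\Up\cdot\delta-(\Up\cdot\Up\cdot{}+\mathrm L)\Lambda .
\end{equation}
After conjugation by a power of $\rho$, this operator has exactly the boundary structure of the scalar Laplacian. No larger system is needed, so there is nothing to decouple.

The second step is to double $\overline X$ instead of extending the operator past $\mu=0$. On the double, the conjugated operator is an ordinary elliptic operator plus a multiple of $\rho^{-1}\partial_\rho$, acting on even sections. By a Hardy inequality, $\rho^{-1}\partial_\rho$ maps even functions in $H^{s+2}$ to $H^s$ with norm $O(s^{-1/2})$. For large $s$ it is therefore absorbed by the elliptic estimate, and the operator is Fredholm of index zero. This replaces the radial point estimates, the hyperbolic estimates, the unique continuation argument and the study of the adjoint in \cite{Had,Zw}. Already for functions it gives a short proof of the theorem of Mazzeo--Melrose and Guillarmou for even metrics.

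The two auxiliary theorems of \cite{Had} are not needed here, but they follow from the same analysis. Let $\square$ be the Lichnerowicz d'Alembertian of $\eta=-dr^2+r^2g$ on $\R^+_r\times X$, and let $\E=\bigoplus_{k=0}^m\E^{(k)}$. For a section $u=\sum u^{(k)}$ of $\E$, define a symmetric $m$-tensor $\pi_r^*u$ on the cone, and an operator $\QQ_\lambda$ on $\E$, by
\begin{gather*}
\pi_r^*u=\sum_{k=0}^m\tfrac{1}{\sqrt{(m-k)!}}\,\big(\tfrac{dr}{r}\big)^{m-k}\cdot u^{(k)},\\
\square\,(r^{m-\sigma}\pi_r^*u)=r^{m-\sigma-2}\pi_r^*(\QQ_\lambda u).
\end{gather*}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Had}}]\label{thm:Q}
On any even asymptotically hyperbolic manifold, the $L^2$ inverse of $\QQ_\lambda$ continues meromorphically from $\Re\lambda\gg1$ to $\C$, with poles of finite rank, as a family
\[
\QQ_\lambda^{-1}:\dot C^\infty(X;\E)\longrightarrow\rho^{\lambda+\frac n2-m}\bigoplus_{k=0}^m\rho^{-2k}C^\infty_\even(\overline X;\E^{(k)}).
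\]
It preserves the condition that $\pi_r^*u$ be trace-free for $\eta$.
\end{theorem}

Several ingredients come from earlier work. The conjugation and the variable $\mu$ are those of Guillop\'e--Zworski \cite{GZ} and Vasy \cite{Va1}. That more regularity allows one to reach further into the $\lambda$-plane is a central idea of \cite{Va1,Wa}. We identify the continued operator with the resolvent by $L^2$ uniqueness, as is done in \cite{Va2,Had}. The connection behind \eqref{eq:tilde} is that of projective compactification, see Fefferman--Graham \cite[Chapter 4]{FG} and \v Cap--Gover \cite{CG}. Elliptic equations containing the Bessel operator $\partial_\rho^2+c\rho^{-1}\partial_\rho$ have an extensive Fredholm theory, developed by Kipriyanov and his school; see for instance \cite{Ka}. Our contribution is the use of \eqref{eq:tilde} together with the perturbation argument on the double.

The method does not give the sharp regularity thresholds of \cite{Va1,Zw}, since it uses Sobolev orders of size $|\lambda|^2$. Nor does it give the high energy estimates announced in the last section of \cite{Had}. Neither is part of the theorems above.

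Section~\ref{sec:geom} describes the double and the projective connection. Section~\ref{sec:sym} fixes conventions for tensors and proves two standard lemmas. Sections~\ref{sec:P} and~\ref{sec:analysis} carry out the two steps, and Section~\ref{sec:proofs} deduces the theorems. The analytic facts used without proof are interior elliptic theory, Rellich's theorem, the Lax--Milgram lemma, and the two results on Fredholm operators stated in Section~\ref{sec:analysis}.

\section{Geometry}\label{sec:geom}

\subsection{Model geometry}
Hyperbolic space has two familiar compactifications, and we use an analogue of each. The Poincar\'e ball has defining function $\rho$, and its double is a sphere with a smooth conformal metric. The Klein ball has defining function $\mu$. Its geodesics are straight lines, so the Levi-Civita connection is projectively equivalent to one which is smooth up to the boundary.

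A convex cocompact quotient of $\mathbb H^{n+1}$ is even. Indeed, write its metric in the normal form $\rho^{-2}(d\rho^2+h)$ \cite[Section 5]{GL}. The fields $\partial_{y^i}$ are Jacobi fields along the geodesics $y=\mathrm{const}$, which have arclength $-\log\rho$. In curvature $-1$ they are thus of the form $\rho^{-1}U_i+\rho V_i$ with $U_i,V_i$ parallel, and $h$ is a quadratic polynomial in $\mu$.

\subsection{General setting}
Let $g$ be even asymptotically hyperbolic. We write $\Xm$ for $\overline X$ with $(\mu,y)$ as boundary coordinates, and we call an object \emph{regular} if it is smooth on $\Xm$. The bundle $\E^{(m)}$ is extended to $Y$ as $\Sym^mT^*\Xm$, so that its regular sections form $C^\infty_\even(\overline X;\E^{(m)})$.

Let $X^2$ be the double of $\overline X$, with coordinates $(\rho,y)\in(-\varepsilon,\varepsilon)\times Y$ near $Y$. By evenness, $\bar g=\rho^2g$ extends to a smooth metric on $X^2$ which is invariant under the reflection. If $v$ is smooth and even in $\rho$, then so is
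\[
\partial_\mu v=\frac1{2\rho}\partial_\rho v=\frac12\int_0^1(\partial_\rho^2v)(\tau\rho,y)\,d\tau .
\]
Iterating gives Whitney's observation \cite{Wh} that the smooth even functions on $X^2$ are exactly the regular functions, with the same Fr\'echet topology. In particular $h$ is regular. In the collar,
\begin{equation}\label{eq:ginv}
g^{-1}=\mu\,(4\mu\,\partial_\mu\otimes\partial_\mu+h^{-1}),\qquad
\Up=\frac{d\mu}{2\mu},\qquad \Up^\sharp=2\mu\partial_\mu,\qquad |\Up|_g=1 .
\end{equation}
Indices are raised with $g$ and repeated indices are summed. The curvature convention is $[\n_a,\n_b]V^c=R_{ab}{}^c{}_dV^d$.

\begin{lemma}\label{lem:proj}
The following connection and tensors are regular:
\begin{align*}
\hat\n_UV&=\n_UV+\Up(U)V+\Up(V)U,\\
\beta&=\n\Up-\Up\otimes\Up+g,\\
W_{ab}{}^c{}_d&=R_{ab}{}^c{}_d+\delta^c_ag_{bd}-\delta^c_bg_{ad}.
\end{align*}
\end{lemma}

\begin{proof}
Use coordinates $x^0=\mu$, $x^i=y^i$, and write $h'=\partial_\mu h$. The non-zero Christoffel symbols of $g=d\mu^2/4\mu^2+h/\mu$ are
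\[
\Gamma^0_{00}=-\frac1\mu,\qquad
\Gamma^0_{ij}=2h_{ij}-2\mu h'_{ij},\qquad
\Gamma^i_{0j}=\Gamma^i_{j0}=\frac12h^{ik}h'_{kj}-\frac{\delta^i_j}{2\mu},
\]
and $\Gamma^i_{jk}$, which are those of $h$. Adding $\Up_a\delta^c_b+\Up_b\delta^c_a$ to $\Gamma^c_{ab}$ removes both singular terms, so $\hat\n$ is regular. The same formulae give $\n\Up=-h/\mu+h'$, that is, $\beta=h'$. Finally, since $\Up$ is closed, the curvature of $\hat\n$ is
\begin{align*}
\hat R_{ab}{}^c{}_d&=R_{ab}{}^c{}_d+\delta^c_b(\n_a\Up_d-\Up_a\Up_d)-\delta^c_a(\n_b\Up_d-\Up_b\Up_d)\\
&=W_{ab}{}^c{}_d+\delta^c_b\beta_{ad}-\delta^c_a\beta_{bd}.
\end{align*}
As $\hat R$ and $\beta$ are regular, so is $W$.
\end{proof}

In these coordinates $|dx^a|_g=O(\rho)$ and $|\partial_a|_g=O(\rho^{-2})$. Hence $|W|_g=O(\rho)$, and the curvature of $g$ is bounded. Taking the trace of $\beta$ gives, in the collar,
\begin{equation}\label{eq:divUp}
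\n^a\Up_a=-n+\tr_g\beta,\qquad \tr_g\beta\in\mu\,C^\infty(\Xm).
\end{equation}

\section{Symmetric Tensors}\label{sec:sym}

Our conventions are those of \cite{HMS,Had}. Let $\iota_a$ denote insertion of $\partial_a$. For a one-form $\alpha$, the symmetric product is $(\alpha\cdot u)_{b_0\dots b_m}=\sum_j\alpha_{b_j}u_{b_0\dots\widehat{b_j}\dots b_m}$. Then
\begin{equation}\label{eq:alg}
[\iota_a,\alpha\cdot{}]=\alpha_a,\qquad dx^a\cdot\iota_a=m\quad\text{on }\E^{(m)}.
\end{equation}
With $R_{ab}=[\n_a,\n_b]$ acting as a derivation, we set
\begin{gather*}
\Lambda=\iota^a\iota_a,\qquad \mathrm L=g_{ab}\,dx^a\cdot dx^b\cdot{},\qquad \delta=-\iota^a\n_a,\\
q(R)=dx^b\cdot\iota^aR_{ab},\qquad \Delta=\n^*\n+q(R).
\end{gather*}

The first lemma is classical \cite[Section 10]{Li}. We include the proof.

\begin{lemma}\label{lem:comm}
The Laplacian commutes with $\Lambda$. It commutes with $\delta$ on $\E^{(m)}$ if $g$ has constant curvature, or if $m=2$ and $\n\Ric=0$.
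\end{lemma}

\begin{proof}
Let $\ell^{ab}$ be the derivation acting on one-forms by $\alpha\mapsto\alpha^adx^b-\alpha^bdx^a$. Then $q(R)=\frac12\ell^{ab}R_{ab}$, and this formula defines $q(R)$ and $\Delta$ on all covariant tensors. Both $\ell^{ab}$ and $R_{ab}$ annihilate the metric, so $\Delta$ commutes with every contraction. This part holds in any signature.

The Ricci identity gives the first of the following formulae. The Leibniz rule and the pair symmetry of $R$ give the second:
\begin{align*}
(\n^*\n\,\n u)_c&=\n_c\n^*\n u-\Ric_c{}^a\n_au-2R_{ac}\n^au-(\n^aR_{ac})u,\\
(q(R)\n u)_c&=q(R)\n_cu+\Ric_c{}^a\n_au+2R_{ac}\n^au .
\end{align*}
On the right, $R_{ac}$ and $q(R)$ act on the indices of $u$ only. Adding,
\[
(\Delta\n u-\n\Delta u)_c=-(\n^aR_{ac})u-(\n_cq(R))u .
\]
We must show that the contraction of $c$ with an index of $u$ vanishes. In constant curvature this is clear, since $\n R=0$. If $\n\Ric=0$, the Bianchi identity gives $\n^aR_{abcd}=0$, which removes the first term. For $m=2$ the second term is $2(\n_cR_{adbe})u^{de}$, and its contraction in $c,a$ vanishes for the same reason.
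\end{proof}

In the second lemma, the bundle is a direct sum of bundles $\E^{(k)}$, with the positive metric induced by $g$.

\begin{lemma}\label{lem:L2}
Let $B$ be a first-order differential operator with smooth coefficients on $X$ such that $|Bu|\le C(|\n u|+|u|)$ pointwise. For $\Re\lambda\gg1$ and $f\in L^2$, the equation
\[
(\n^*\n+B+\lambda^2)u=f
\]
has exactly one distributional solution $u\in L^2$, and $\n u\in L^2$.
\end{lemma}

\begin{proof}
Call the operator $T$. Let $H^1$ be the completion of $C_c^\infty$ for the norm $\|u\|+\|\n u\|$, and let $H^{-1}$ be its dual. For $|\lambda|\ge1$,
\[
\Re\big(\bar\lambda\,(Tu,u)\big)\ge(\Re\lambda-2C)\big(\|\n u\|^2+|\lambda|^2\|u\|^2\big).
\]
By the Lax--Milgram lemma, $T:H^1\to H^{-1}$ is an isomorphism for $\Re\lambda\gg1$.

Suppose $u\in L^2$ and $Tu=0$, so that $u$ is smooth. Let $\chi=\phi(\epsilon\log\rho)$, where $\phi\in C_c^\infty(\R)$ equals $1$ near $0$. By \eqref{eq:ginv} and \eqref{eq:divUp}, $|d\chi|$ and $|\Delta\chi|$ are $O(\epsilon)$. Therefore
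\[
T(\chi u)=2\n^*(d\chi\otimes u)-(\Delta\chi)u+[B,\chi]u
\]
is $O(\epsilon)$ in $H^{-1}$. So $\chi u\to0$ in $H^1$ as $\epsilon\to0$, and $u=0$.
\end{proof}

\section{The Laplacian and the Operator $\PP$}\label{sec:P}

\begin{definition}
A second-order differential operator on a vector bundle over $\Xm$ is \emph{admissible} if its coefficients are regular and its principal symbol is $\mu^{-1}|\zeta|_g^2$ times the identity. An \emph{admissible family} is a family of admissible operators whose coefficients are polynomial in $\lambda$.
\end{definition}

\begin{proposition}\label{prop:P}
On any even asymptotically hyperbolic manifold, the operators
\[
\PP_\lambda=\rho^{m-\sigma-2}\,(\widetilde\Delta-c_m+\lambda^2)\,\rho^{\sigma-m}
\]
form an admissible family on $\E^{(m)}$.
\end{proposition}

\begin{proof}
The principal symbol and the polynomial dependence on $\lambda$ are clear, so we need only check regularity in the collar. We write $\equiv$ for equality modulo $\mu$ times a regular endomorphism. By \eqref{eq:ginv}, any endomorphism made from regular tensors and one factor of $g^{-1}$ is $\equiv0$.

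For a connection $D$ on $\E^{(m)}$, let $\Delta^D=-g^{ab}(D_aD_b-\Gamma^c_{ab}D_c)$, where $\Gamma$ denotes the Christoffel symbols of $g$. If $S$ is an endomorphism-valued one-form, then
\begin{equation}\label{eq:change}
\Delta^{D-S}=\Delta^D+2S^aD_a+(D^aS_a)-S^aS_a ,
\end{equation}
where the Levi-Civita connection acts on the index of $S$.

On $\E^{(m)}$ we have $\hat\n_a=\n_a-m\Up_a-\Up\cdot\iota_a$. Hence
\[
D:=\rho^{-m}\hat\n\rho^m=\n-S,\qquad S_a=\Up\cdot\iota_a .
\]
By \eqref{eq:alg} and the definition of $\beta$,
\begin{align*}
S^a\n_a&=-\Up\cdot\delta,\\
(\n^aS_a)-S^aS_a&=(\n^a\Up-\Up^a\Up)\cdot\iota_a-\Up\cdot\Up\cdot\Lambda\equiv-m-\Up\cdot\Up\cdot\Lambda .
\end{align*}
So \eqref{eq:change} gives
\[
\Delta^D\equiv\n^*\n-m-2\,\Up\cdot\delta-\Up\cdot\Up\cdot\Lambda .
\]
Next, $q(W)\equiv0$, while $R-W$ acts in an orthonormal frame as $e^b\cdot\iota_a-e^a\cdot\iota_b$. By \eqref{eq:alg} again,
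\[
q(R)\equiv\sum_{a,b}e^b\cdot\iota_a\,(e^b\cdot\iota_a-e^a\cdot\iota_b)=\mathrm L\Lambda-m(n+m-1).
\]
Comparing the last two displays with \eqref{eq:tilde}, we find
\begin{equation}\label{eq:key}
\widetilde\Delta-c_m\equiv\Delta^D-\tfrac{n^2}4 .
\end{equation}

What remains is the calculation for functions. We have $\rho^{m-\sigma}D\rho^{\sigma-m}=\hat\n+\sigma\Up$. By \eqref{eq:change}, \eqref{eq:ginv} and \eqref{eq:divUp},
\[
\Delta^{\hat\n+\sigma\Up}\equiv\Delta^{\hat\n}-4\sigma\mu\hat\n_{\partial_\mu}+\sigma(n-\sigma).
\]
Since $\sigma(n-\sigma)=\frac{n^2}4-\lambda^2$, it follows from \eqref{eq:key} that
\[
\mu\,\PP_\lambda\equiv\Delta^{\hat\n}-4\sigma\mu\hat\n_{\partial_\mu}.
\]
The connection $\hat\n$ is regular. Both $g^{ab}$ and $g^{ab}\Gamma^c_{ab}=g^{ab}\hat\Gamma^c_{ab}-2\Up^c$ are $\mu$ times regular functions. The right side is therefore $\mu$ times a regular operator.
\end{proof}

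\begin{remark}
In rank two, \eqref{eq:tilde} reads
\[
(\widetilde\Delta u)_{ab}=(\Delta u)_{ab}+2\Up_a\n^cu_{bc}+2\Up_b\n^cu_{ac}-2(\Up_a\Up_b+g_{ab})\,u^c{}_c .
\]
\end{remark}

\section{Elliptic Analysis}\label{sec:analysis}

\subsection{Function spaces}
Let $E$ be a complex vector bundle over $\Xm$. We pull it back by the smooth folding map $X^2\to\Xm$. The reflection acts on sections of the pull-back, and we let $H^s_\even$ be the invariant part of the usual Sobolev space $H^s(X^2;E)$. By Section~\ref{sec:geom}, $\bigcap_sH^s_\even=C^\infty(\Xm;E)$ as Fr\'echet spaces. This space is dense in each $H^s_\even$, as one sees by averaging over the reflection.

The results of this section are the following two propositions.

\begin{proposition}\label{prop:fredholm}
Let $P_\lambda$ be an admissible family on $E$ and let $\Omega\subset\C$ be a disc. For every sufficiently large even integer $s$,
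\[
P_\lambda:H^{s+2}_\even\to H^s_\even,\qquad\lambda\in\Omega,
\]
is a holomorphic family of Fredholm operators of index $0$.
\end{proposition}

\begin{proposition}\label{prop:inverse}
Suppose also that, for some $\lambda_0$, the equation $P_{\lambda_0}v=0$ has no non-zero solution on $X$ which is continuous on $\Xm$. Then $P_\lambda^{-1}$ is a meromorphic family of operators on $C^\infty(\Xm;E)$ for $\lambda\in\C$, with poles of finite rank.
\end{proposition}

We use two standard facts about bounded operators between Banach spaces.
\begin{enumerate}
\item[(F1)] Among operators with closed range and finite-dimensional kernel, the index, valued in $\mathbb Z\cup\{-\infty\}$, is locally constant in the norm topology \cite[Theorem 19.1.5]{Ho}.
\item[(F2)] A holomorphic family of Fredholm operators on a connected open set which is invertible at one point has a meromorphic inverse with poles of finite rank \cite[Appendix C]{DZ}.
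\end{enumerate}

\subsection{Proofs of Propositions~\ref{prop:fredholm} and~\ref{prop:inverse}}
On $\R_\rho\times\R^n_y$, with dual variables $(\xi,\theta)$, we use the norms
\[
\|w\|_s^2=(2\pi)^{-n-1}\int p^s\,|\hat w|^2\,d\xi\,d\theta,\qquad p=1+\xi^2+|\theta|^2 .
\]

\begin{lemma}\label{lem:hardy}
If $s>0$ and $v\in C_c^\infty(\R^{n+1})$ is even in $\rho$, then
\[
\|\partial_\mu v\|_s\le(8s)^{-1/2}\|v\|_{s+2}.
\]
\end{lemma}

\begin{proof}
Let $w=\partial_\mu v\in C_c^\infty$. Since $\partial_\xi(\xi p^s)=p^s+2s\xi^2p^{s-1}$, integration by parts gives
\begin{align*}
\int(p^s+2s\xi^2p^{s-1})|\hat w|^2&=-2\Re\int\xi p^s\,\overline{\hat w}\,\partial_\xi\hat w\\
&\le2s\int\xi^2p^{s-1}|\hat w|^2+\frac1{2s}\int p^{s+1}|\partial_\xi\hat w|^2 .
\end{align*}
Thus $2s\|w\|_s^2\le\|\rho w\|_{s+1}^2$, and $\rho w=\frac12\partial_\rho v$.
\end{proof}

Over the collar, identify $E$ with the pull-back of $E|_Y$, so that $\partial_\mu$ acts on sections. Fix finitely many charts of $Y$ over which $E$ is trivial. Their products with $(-\varepsilon,\varepsilon)$ will be called boundary charts. Fix also a regular partition of unity $\{\chi_j\}$ such that each $\chi_j$ is supported either in a boundary chart or away from $Y$.

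In a boundary chart, an admissible operator has the form
\[
P=-4\mu\partial_\mu^2-h^{ij}\partial_i\partial_j+a_0\partial_\mu+a^i\partial_i+a'
\]
with regular matrix coefficients, and the endomorphism $a_0$ does not depend on the chart. Now $-4\mu\partial_\mu^2=-\partial_\rho^2+2\partial_\mu$. Let $a$ be the product of $a_0+2$ with a fixed regular cutoff, supported in the collar and equal to $1$ near $Y$. Then
\begin{equation}\label{eq:split}
P=A+a\,\partial_\mu ,
\end{equation}
where $A$ is an operator with smooth coefficients on $X^2$, commuting with the reflection, whose principal symbol is $|\zeta|^2_{\bar g}$. By Lemma~\ref{lem:hardy}, $P:H^{s+2}_\even\to H^s_\even$ is bounded for $s>0$. We write $|a|_\infty$ for the supremum of the matrix norm of $a$ in the boundary charts.

\begin{lemma}\label{lem:estimate}
There is a constant $C_0$, independent of $P$, with the following property. If $s\ge2$ is an even integer and $s\ge C_0|a|_\infty^2$, then
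\begin{equation}\label{eq:est}
\|v\|_{H^{s+2}}\le C_s\big(\|Pv\|_{H^s}+\|v\|_{H^{s+1}}\big),\qquad v\in H^{s+2}_\even .
\end{equation}
Here and below, $C_s$ may depend on $s$ and $P$.
\end{lemma}

\begin{proof}
By density we may take $v$ smooth. The commutator
\[
[P,\chi_j]=[A,\chi_j]+a\,(\partial_\mu\chi_j)
\]
is a first-order operator with smooth coefficients on $X^2$. It therefore suffices to treat $v$ supported in $\operatorname{supp}\chi_j$. Away from $Y$, \eqref{eq:est} is the usual elliptic estimate.

In a boundary chart, let $A_0=-\partial_\rho^2-h^{ij}\partial_i\partial_j$. For smooth $w$ supported in $\operatorname{supp}\chi_j$, the elliptic estimate reads
\[
\|w\|_2\le C(\|A_0w\|_0+\|w\|_0),
\]
where $C$ depends only on $h$ and the fixed charts and cutoffs. We apply it to $w=Nv$, where $N=(1-\partial_\rho^2-\sum\partial_i^2)^{s/2}$. This is a scalar differential operator with $\|Nv\|_k=\|v\|_{s+k}$, and $A_0N-NA$ has order at most $s+1$. Hence, with the same $C$,
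\[
\|v\|_{s+2}\le C\|Av\|_s+C_s\|v\|_{s+1}.
\]
The commutator $[N,a]$ has order at most $s-1$. By Lemma~\ref{lem:hardy}, used for $s$ and for $s-1$,
\begin{align*}
\|a\,\partial_\mu v\|_s&\le|a|_\infty\|\partial_\mu v\|_s+C_s\|\partial_\mu v\|_{s-1}\\
&\le|a|_\infty(8s)^{-1/2}\|v\|_{s+2}+C_s\|v\|_{s+1}.
\end{align*}
Substitute $Av=Pv-a\,\partial_\mu v$ in the previous estimate. If $s\ge C^2|a|_\infty^2/2$, the coefficient of $\|v\|_{s+2}$ on the right is at most $\frac12$, and that term can be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fredholm}]
Write $P_\lambda=A_\lambda+a_\lambda\partial_\mu$ as in \eqref{eq:split}. This is a polynomial family of bounded operators. Take an even integer $s\ge2$ with $s\ge C_0\sup_{\Omega}|a_\lambda|_\infty^2$. Then Lemma~\ref{lem:estimate} applies to each of the admissible operators
\[
A_\lambda+\tau a_\lambda\partial_\mu,\qquad\lambda\in\Omega,\quad0\le\tau\le1 .
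\]
By \eqref{eq:est} and Rellich's theorem, they have closed range and finite-dimensional kernel. By (F1), $P_\lambda$ has the same index as $A_\lambda$.

Choose a regular Hermitian metric and a regular unitary connection $\bar D$ on $E$, pull them back to $X^2$, and take adjoints with respect to $\bar g$. The operator $1+\bar D^*\bar D:H^{s+2}\to H^s$ is an isomorphism commuting with the reflection, so it is an isomorphism of the even parts. It differs from $A_\lambda$ by a first-order operator, which is compact. The index is therefore $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
Let $\Omega$ be any open disc containing $\lambda_0$. For large even $s$, elements of $H^{s+2}_\even$ are continuous. Thus $P_{\lambda_0}$ is injective on this space, and it is invertible because its index is $0$. By (F2), $P_\lambda^{-1}:H^s_\even\to H^{s+2}_\even$ is meromorphic on $\Omega$ with poles of finite rank.

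When $s$ is increased, the new inverse is the restriction of the old one wherever both exist. The same then holds for their Laurent coefficients, so no new poles appear and their orders and ranks do not increase. Intersecting over $s$ gives the result on $\Omega$, and $\Omega$ was arbitrary.
\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
The curvature and $|\Up|_g$ are bounded. So Lemma~\ref{lem:L2} applies to $\widetilde\Delta-c_m+\lambda^2$ on $\E^{(m)}$, and to $\Delta-c_m+\lambda^2$ on each $\E^{(k)}$ with $k\le m$. Take $\Re\lambda$ large enough for all of these.

If $v$ is a section of $\E^{(m)}$ which is continuous on $\Xm$, then $|\rho^{\sigma-m}v|_g=O(\rho^{\Re\lambda+n/2})$, and so $\rho^{\sigma-m}v\in L^2$. If moreover $\PP_\lambda v=0$, then $\widetilde\Delta-c_m+\lambda^2$ annihilates $\rho^{\sigma-m}v$, and $v=0$ by Lemma~\ref{lem:L2}. Propositions~\ref{prop:P} and~\ref{prop:inverse} now show that $\PP_\lambda^{-1}$ is meromorphic on $\C$. Multiplication by $\rho^{m-\sigma-2}$ is an entire family of operators on $\dot C^\infty$. Hence
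\[
\widetilde\RR_\lambda=\rho^{\sigma-m}\,\PP_\lambda^{-1}\,\rho^{m-\sigma-2}:\ \dot C^\infty(X;\E^{(m)})\to\rho^{\sigma-m}C^\infty_\even(\overline X;\E^{(m)})
\]
is meromorphic on $\C$ with poles of finite rank. For $\Re\lambda\gg1$, the tensor $\widetilde\RR_\lambda f$ is the unique $L^2$ solution of $(\widetilde\Delta-c_m+\lambda^2)u=f$. Up to this point we have used only that $g$ is even.

Now let $f\in L^2\cap\ker\Lambda\cap\ker\delta$ and $\Re\lambda\gg1$, and let $u$ be the $L^2$ solution of
\[
(\Delta-c_m+\lambda^2)u=f .
\]
By Lemma~\ref{lem:L2}, $\Lambda u$ and $\delta u$ are in $L^2$. Under hypothesis (a) or (b), Lemma~\ref{lem:comm} shows that both are annihilated by $\Delta-c_m+\lambda^2$, so both vanish. Thus $\RR_\lambda f=u$ defines the inverse on $L^2\cap\ker\Lambda\cap\ker\delta$.

By \eqref{eq:tilde} we also have $\widetilde\Delta u=\Delta u$. If $f\in\dot C^\infty$, uniqueness therefore gives $\RR_\lambda f=\widetilde\RR_\lambda f$. The restriction of $\widetilde\RR_\lambda$ to $\ker\Lambda\cap\ker\delta$ is the required continuation, since the identities $\Lambda\widetilde\RR_\lambda f=0$ and $\delta\widetilde\RR_\lambda f=0$ persist by analyticity. \qed

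\subsection{Proof of Theorem~\ref{thm:Q}}
We verify the hypotheses of Lemma~\ref{lem:L2} and Proposition~\ref{prop:inverse}. The matrix of $\QQ_\lambda$ is not needed.

For vector fields $U,V$ on $X$, the connection of the cone satisfies
\[
\n^\eta_{\partial_r}\partial_r=0,\qquad \n^\eta_U\partial_r=U/r,\qquad \n^\eta_UV=\n_UV+r\,g(U,V)\,\partial_r .
\]
Its curvature is the tensor $W$, extended by zero on radial vectors. Identify $\E$ with the symmetric $m$-tensors on the cone by $u\mapsto r^m\pi_r^*u$. Then $\n^\eta_{\partial_r}$ becomes $\partial_r$, and $\n^\eta$ along $X$ differs from $\n$ by a parallel tensor independent of $r$. Hence
\[
\square=\partial_r^2+\tfrac{n+1}{r}\partial_r+r^{-2}(\n^*\n+B),
\]
with $B$ as in Lemma~\ref{lem:L2}. Applying this to $r^{-\sigma}u$ gives $\QQ_\lambda=\n^*\n+B-\frac{n^2}4+\lambda^2$.

Following \cite{Va2,Had}, put $t=r/\rho$. In the collar,
\[
\eta=-\mu\,dt^2-t\,dt\,d\mu+t^2h ,
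\]
so $\eta$ is a smooth Lorentzian metric on $\R^+_t\times\Xm$. Define $\pi_t^*$ in the same way as $\pi_r^*$. Since $dr/r=dt/t+\Up$, we have $\pi_r^*=\pi_t^*J$, where $J$ and $J^{-1}$ send $u^{(k)}$ to constant linear combinations of the tensors $\Up^j\cdot u^{(k)}$, $0\le j\le m-k$. The operator
\[
\PP'_\lambda=\rho^{m-\sigma-2}J\,\QQ_\lambda\,J^{-1}\rho^{\sigma-m}
\]
satisfies $\square(t^{m-\sigma}\pi_t^*v)=t^{m-\sigma-2}\pi_t^*(\PP'_\lambda v)$. Setting $t=1$ shows that its coefficients are regular and polynomial in $\lambda$, so it is an admissible family.

If $v$ is continuous on $\Xm$ and $\Re\lambda>m$, then $\rho^{\sigma-m}J^{-1}v\in L^2$. As in the preceding proof, Lemma~\ref{lem:L2} and Proposition~\ref{prop:inverse} show that
\[
\rho^{\sigma-m}J^{-1}(\PP'_\lambda)^{-1}J\,\rho^{m-\sigma-2}
\]
continues the $L^2$ inverse of $\QQ_\lambda$, with poles of finite rank. It takes values in the stated space because $\mu\Up$ is regular.

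Finally, the $\eta$-trace of $r^m\pi_r^*u$ is $r^{m-2}\pi_r^*(Tu)$, where $T$ is a bounded bundle map from $\E$ to its analogue in rank $m-2$. Since $\square$ commutes with contractions, $T$ intertwines the operators $\QQ_\lambda$ in ranks $m$ and $m-2$. If $Tf=0$, then $T\QQ_\lambda^{-1}f=0$ for $\Re\lambda\gg1$ by Lemma~\ref{lem:L2}, and hence for all $\lambda$ by analyticity. \qed

\begin{thebibliography}{HMS}

\bibitem[CG]{CG} A.~\v Cap and A.~R.~Gover, \emph{Projective compactifications and Einstein metrics}, J. Reine Angew. Math. \textbf{717} (2016), 47--75.

\bibitem[DZ]{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem[FG]{FG} C.~Fefferman and C.~R.~Graham, \emph{The ambient metric}, Ann. of Math. Stud. 178, Princeton Univ. Press, 2012.

\bibitem[GL]{GL} C.~R.~Graham and J.~M.~Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

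\bibitem[Gui]{Gui} C.~Guillarmou, \emph{Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds}, Duke Math. J. \textbf{129} (2005), 1--37.

\bibitem[GZ]{GZ} L.~Guillop\'e and M.~Zworski, \emph{Polynomial bounds on the number of resonances for some complete spaces of constant negative curvature near infinity}, Asymptotic Anal. \textbf{11} (1995), 1--22.

\bibitem[Had]{Had} C.~Hadfield, \emph{Resonances for symmetric tensors on asymptotically hyperbolic spaces}, Anal. PDE \textbf{10} (2017), 1877--1922; arXiv:1609.06527.

\bibitem[HMS]{HMS} K.~Heil, A.~Moroianu and U.~Semmelmann, \emph{Killing and conformal Killing tensors}, J. Geom. Phys. \textbf{106} (2016), 383--400.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem[Ka]{Ka} V.~V.~Katrakhov, \emph{General boundary value problems for a class of singular and degenerate elliptic equations}, Math. USSR-Sb. \textbf{40} (1981), 325--347.

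\bibitem[Li]{Li} A.~Lichnerowicz, \emph{Propagateurs et commutateurs en relativit\'e g\'en\'erale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{10} (1961), 5--56.

\bibitem[MM]{MM} R.~Mazzeo and R.~B.~Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. \textbf{75} (1987), 260--310.

\bibitem[Va1]{Va1} A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces} (with an appendix by S.~Dyatlov), Invent. Math. \textbf{194} (2013), 381--513.

\bibitem[Va2]{Va2} A.~Vasy, \emph{Analytic continuation and high energy estimates for the resolvent of the Laplacian on forms on asymptotically hyperbolic spaces}, Adv. Math. \textbf{306} (2017), 1019--1045.

\bibitem[Wa]{Wa} C.~M.~Warnick, \emph{On quasinormal modes of asymptotically anti-de Sitter black holes}, Comm. Math. Phys. \textbf{333} (2015), 959--1035.

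\bibitem[Wh]{Wh} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

\bibitem[Zw]{Zw} M.~Zworski, \emph{Resonances for asymptotically hyperbolic manifolds: Vasy's method revisited}, J. Spectr. Theory \textbf{6} (2016), 1087--1114.

\end{thebibliography}

\end{document}
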